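\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\MPT}{\mathtt{MPT}}
\newcommand{\eps}{\varepsilon}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}
\title{Rigidity sequences beyond rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a rigidity sequence for a weakly mixing transformation along which no transformation of rank one, finite rank or local rank one has a non-trivial rigid factor. We do the same for IP-rigidity. We also determine how much complexity a rigidity sequence can force. Every such sequence has a weakly mixing realization of sub-polynomial complexity, and no single sub-polynomial bound serves for all of them.
\end{abstract}
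\subjclass[2020]{37A05, 37A25, 37A30, 37A35, 43A46}
\keywords{Rigidity sequence, IP-rigidity, Dirichlet measure, rank one, Riesz product, measure complexity}
\maketitle

\section*{\S0 Introduction}

Throughout, $(X,\mathcal B,m)$ is a non-atomic standard probability space and $\MPT$ is the Polish group of its invertible measure preserving transformations, with the coarse topology. We write $\T=\R/\Z$, $e(t)=e^{2\pi it}$ and $\chi_n(t)=e(nt)$, and $\|t\|$ is the distance from $t$ to the nearest integer. The \emph{spectral measure} of a vector $f$ under a unitary operator $U$ is the measure $\tau$ on $\T$ with $\int\chi_n\,d\tau=\langle U^nf,f\rangle$. The letters $q$ and $b$ denote strictly increasing sequences of natural numbers.

\subsection*{Rigidity sequences}
A transformation $T\in\MPT$ is \emph{rigid along $q$} if $T^{q_n}\to\mathrm{Id}$. We call $q$ a \emph{rigidity sequence} if some weakly mixing $T$ is rigid along it. A probability $\tau$ on $\T$ is \emph{Dirichlet along $q$} if $\chi_{q_n}\to1$ in $L^2(\tau)$.

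For finite $F\subset\N$ put $b(F)=\sum_{n\in F}b_n$. Taking limits along $b(F)$ as $\min F\to\infty$ gives the notions of \emph{IP-rigid transformation}, \emph{IP-rigidity sequence} and \emph{IP-Dirichlet measure}.

A sequence is a rigidity sequence exactly when some continuous probability is Dirichlet along it (\cite{BJLR}, \cite{EG}). The same holds in the IP setting (\cite[Proposition 1.2]{AHL}). In both cases the transformation is obtained from the measure by the Gaussian construction.

\subsection*{Which transformations realize a sequence?}
Bergelson, del Junco, Lema\'nczyk and Rosenblatt \cite{BJLR} set the aim of describing the rigidity sequences of different classes of transformations. Besides Gaussian processes, the main source of examples is cutting and stacking.

In \cite{BJLR}, every sequence with $q_{n+1}/q_n\to\infty$ is realized by an infinite measure preserving rank one transformation, and, under further hypotheses, by a weakly mixing one of finite measure. Aaronson, Hosseini and Lema\'nczyk \cite[Proposition 1.3]{AHL} obtain IP-rigidity by a rank one construction. Grivaux \cite{Gr} extends their examples using generalized Riesz products. Adams \cite{Ad2} shows that every rigidity sequence is realized by an infinite measure preserving transformation.

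The relation with rotations is understood. If an irrational rotation is rigid along $q$, then $q$ is a rigidity sequence (\cite{Ad1}, \cite{FT}). Along every IP-rigidity sequence some irrational rotation is rigid (\cite[Theorem 2]{AHL}). On the other hand, Fayad and Kanigowski \cite{FK} found a rigidity sequence along which no irrational rotation is rigid. Griesmer \cite{Gri} found one all of whose translates are sets of recurrence; see also \cite{BGM} and the recent \cite{KSZ}.

Rotations have rank one. This paper asks whether rank one, or some weaker form of approximation by towers, suffices to realize every rigidity sequence. We know of no earlier sequence shown to exclude all rank one transformations.

\subsection*{Towers and complexity}
A \emph{Rokhlin tower} of height $h$ is a family of disjoint sets $B,TB,\dots,T^{h-1}B$, called its levels. We regard a finite partition as a map $P:X\to\mathbb A$ into a finite alphabet.

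An ergodic $T\in\MPT$ has \emph{local rank one} if there is $\lambda>0$ with the following property. For every finite partition $P$ and every $\eta>0$, there are arbitrarily tall towers of measure at least $\lambda$ on which $P$ agrees, off a set of measure $\eta$, with a function of the level. This class contains the ergodic transformations of rank one and of finite rank, and hence the ergodic rotations and interval exchanges (see \cite{Fe1}). An infinite measure preserving transformation has \emph{rank one} if there is a sequence of towers of finite measure, with heights tending to infinity, whose unions of levels approximate every set of finite measure.

A \emph{generalized Riesz product} is the weak$^*$ limit of $\prod_{r\le s}P_r(n_rt)\,dt$ as $s\to\infty$. Here $P_r\ge0$ is a trigonometric polynomial of mean $1$ and degree $d_r\ge1$, and $n_{s+1}>2\sum_{r\le s}d_rn_r$.

The \emph{complexity} $C_h(T,P,\eta)$ is the least cardinality of a set $V\subset\mathbb A^h$ such that
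\[
\int_X\min_{w\in V}\frac1h\#\{0\le n<h:\ P(T^nx)\ne w_n\}\,dm(x)<\eta .
\]
Up to a change of $\eta$, this is the covering number of \cite{KT} and \cite{Fe2}. As in \cite{HWY}, $T$ has \emph{sub-polynomial complexity} if
\[
\liminf_{h\to\infty}\frac{\log C_h(T,P,\eta)}{\log h}=0\qquad\text{for all $P$ and all $\eta>0$.}
\]

\subsection*{Results}

\begin{stmt}{Theorem 1}
There is a rigidity sequence $q$ with the following properties.

\noindent{\rm(i)} If $T\in\MPT$ has local rank one and $f\circ T^{q_n}\to f$ in $L^2$, then $f$ is constant.

\noindent{\rm(ii)} If $T$ is an infinite measure preserving rank one transformation and $f\circ T^{q_n}\to f$ in $L^2$, then $f=0$.

\noindent{\rm(iii)} Every probability which is Dirichlet along $q$ and has no atom at $0$ is singular to every generalized Riesz product.
\end{stmt}

The Dirichlet property passes to absolutely continuous measures. So (i) says that every ergodic transformation rigid along $q$ is spectrally disjoint from every transformation of local rank one. De la Rue \cite{dlR} proved that Gaussian automorphisms do not have local rank one. The new point is that a single sequence imposes this conclusion on all of its realizations.

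The next theorem locates the limit of this phenomenon. Call a function $L:\N\to\N$ \emph{sub-polynomial} if $\log L(h)/\log h\to0$.

\begin{stmt}{Theorem 2}
{\rm(a)} Along every rigidity sequence, some weakly mixing transformation of sub-polynomial complexity is rigid.

\noindent{\rm(b)} For every sub-polynomial $L$, the sequence of Theorem 1 can be chosen with the following further property. Let $T\in\MPT$ be ergodic, and suppose that $0<m(A)<1$ and $m(A\triangle T^{q_n}A)\to0$. Then there is $\eta>0$ such that $C_h(T,1_A,\eta)>L(h)$ for all large $h$.
\end{stmt}

Complexities of particular rigid transformations are studied in \cite{BKW}. Theorem 2 concerns the least complexity compatible with a given sequence.

\begin{stmt}{Theorem 3}
For each sequence $q$ constructed for Theorems 1 and 2{\rm(b)}, there is an IP-rigidity sequence $b$ such that every probability IP-Dirichlet along $b$ is Dirichlet along $q$. In particular, no transformation of local rank one has a non-trivial factor which is IP-rigid along $b$, and no continuous generalized Riesz product is IP-Dirichlet along $b$.
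\end{stmt}

Thus the rank one method of \cite{AHL} and the Riesz products of \cite{Gr} do not reach all IP-rigidity sequences.

\subsection*{Tower vectors and Theorem 1}
The negative results come from one statement about unitary operators. A unit vector $\xi$ is an \emph{$h$-base} for $U$ if
\begin{equation}\label{base}
\sum_{n\in J}|\langle U^n\xi,\xi\rangle|\le1\quad\text{for every set $J$ of $h$ consecutive integers.}
\end{equation}
Taking $J\ni0$ shows that $\xi,U\xi,\dots,U^{h-1}\xi$ are then orthonormal. We call their linear combinations \emph{$h$-tower vectors}.

\begin{stmt}{Theorem 4}
For every sub-polynomial $L$ there is a rigidity sequence $q$ with the following property. If $\tau$ is a probability which is Dirichlet along $q$ and $\tau(\{0\})=0$, then there are numbers $\eps_h\to0$ such that
\[
|\langle f,g\rangle|\le\eps_h\|g\|
\]
whenever $U$ is unitary, $f$ has spectral measure $\tau$, and $g$ is a sum of at most $L(h)$ pairwise orthogonal $h$-tower vectors.
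\end{stmt}

The idea is that any power of $T$ moves a tower of height $h$ onto itself by only $O(h)$ different shifts. It therefore cannot put independent phases on many more than $\log h$ frequencies. This is the count behind the classical bound on the size of Sidon sets.

We build a measure which, at every resolution $1/h$, has far more than $\log h$ pieces on which characters of much larger order take independent values. Positive definite test functions then force every measure Dirichlet along $q$ to inherit this structure. Such functions go back to the work of Drury and Varopoulos on Sidon and Helson sets (see \cite{V}). The use of characters which are close to $1$ on most, but not all, pieces of a Cantor set follows \cite{FK} and \cite{Gri}.

\subsection*{Organization of the paper}
In \S1 we deduce Theorems 1 and 2(b) from Theorem 4. The sequence $q$ is constructed in \S2, and Theorem 4 is proved in \S3. Theorem 3 is proved in \S4 and Theorem 2(a) in \S5. Some remarks, including what is left open, are in \S6.

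\section*{\S1 Tower vectors}

\begin{stmt}{Lemma 1.1}
Let $T$ be invertible and preserve a $\sigma$-finite measure $m$. Consider a Rokhlin tower of height $h$ and finite positive measure. A function which is constant on each level and vanishes off the tower is an $h$-tower vector for $Uf=f\circ T$.
\end{stmt}

\begin{proof}
Let $B$ be the top level and $\xi=1_B/\sqrt{m(B)}$. Any $h$ consecutive sets $T^{-n}B$ are disjoint, so $\sum_{n\in J}m(B\cap T^{-n}B)\le m(B)$. This is \eqref{base}. The functions $U^n\xi$, $0\le n<h$, are the normalized indicators of the levels.
\end{proof}

In the rest of this section, $q$ is the sequence given by Theorem 4.

\begin{proof}[Proof of Theorem 1]
(i) Suppose not. We may assume that $\int f\,dm=0$ and $\|f\|_2=1$. The spectral measure of $f$ is Dirichlet along $q$, and it has no atom at $0$ since $T$ is ergodic.

Approximating $f$ by simple functions, we obtain towers with unions $Y_i$, heights $h_i\to\infty$ and $m(Y_i)\ge\lambda$, together with $h_i$-tower vectors $g_i$ such that $\|g_i-f1_{Y_i}\|_2\to0$. Since $m(Y_i\triangle TY_i)\le2/h_i$, every weak$^*$ limit point of $(1_{Y_i})$ is invariant. Hence it is a constant, which is at least $\lambda$. Thus
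\[
\liminf_i|\langle f,g_i\rangle|=\liminf_i\int_{Y_i}|f|^2dm\ge\lambda ,
\]
while $\|g_i\|_2$ is bounded. This contradicts Theorem 4.

(ii) Such a $T$ is ergodic, so it has no non-zero invariant function in $L^2$. Every $f\in L^2$ is a limit of tower vectors whose heights tend to infinity. If $f\circ T^{q_n}\to f$ and $f\neq0$, this contradicts Theorem 4.

(iii) Suppose not. Then there are a generalized Riesz product $\rho$ and a probability $\tau\ll\rho$ which is Dirichlet along $q$ and has no atom at $0$. Put $f=(d\tau/d\rho)^{1/2}$. Choose a trigonometric polynomial $V$, of degree $d$ say, with $\|f-V\|_{L^2(\rho)}<1/4$.

Given $s$, let $D=\sum_{r\le s}d_rn_r$. By the Fej\'er--Riesz theorem, $\prod_{r\le s}P_r(n_rt)=|W(t)|^2$ for a polynomial $W$ with spectrum in $[0,D]$. So $\rho=|W|^2\rho_s$, where $\rho_s$ is the product of the remaining factors.

By the growth condition on $(n_r)$, distinct points in the support of $\widehat{\rho_s}$ differ by more than $2D$. Hence $\chi_{-d}$ is a $(2D+1)$-base for multiplication by $\chi_1$ on $L^2(\rho_s)$. When $D\ge2d$, the function $VW$ is a $(2D+1)$-tower vector. It lies within $1/4$ of the unit vector $fW$, whose spectral measure is $\tau$. As $s\to\infty$ this contradicts Theorem 4.
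\end{proof}

\begin{proof}[Proof of Theorem 2(b)]
Put $f=1_A-m(A)$, and fix $\eta>0$ with $\sqrt{2\eta}<\|f\|_2^2/2$. Suppose that $C_h(T,1_A,\eta)\le L(h)$, as witnessed by $V\subset\{0,1\}^h$.

By the strong form of Rokhlin's lemma, there is a tower of height $h$ and measure greater than $1-\eta$ whose base is independent of the name $(1_A(T^nx))_{0\le n<h}$. Split the base according to a word $w\in V$ nearest to this name. This gives at most $L(h)$ disjoint towers. Let $g$ equal $w_n-m(A)$ on level $n$ of the tower belonging to $w$, and $0$ elsewhere.

Then $\|g\|_2\le1$ and $\|f-g\|_2^2\le2\eta$, so $\langle f,g\rangle\ge\|f\|_2^2/2$. By Lemma 1.1 and Theorem 4, this is impossible for large $h$.
\end{proof}

\section*{\S2 The sequence}

\subsection*{Parameters}
Fix a sub-polynomial $L$ and put
\[
N_j=2^{4^j},\qquad L_j=\max\{L(h):\ h<N_j^{12}\}.
\]
Thus $N_{j+1}=N_j^4$. Let $M_j$ be the least power of $2$ with
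\begin{equation}\label{M}
M_j\ge(j\,4^jL_j)^{10}.
\end{equation}
Then $M_j$ divides $M_{j+1}$, and $\log M_j=o(\log N_j)$. For large $j$, let $k_j$ be the largest power of $2$ with
\[
k_j\le j\qquad\text{and}\qquad M_j^{6k_j}\le N_j .
\]
Then $k_j\to\infty$. From now on we consider only $j\ge j_0$, where $j_0$ is chosen so that $k_j\ge2$ for all these $j$.

Put $p_j=2k_j$ and $G_j=32k_j^2$. Choose a strictly increasing sequence of integers $s(j)\ge j$ with $G_j^{M_j+1}\le N_{s(j)}$, and set
\[
Q_{j,l}=N_{s(j)}^3G_j^{\,l}\qquad(1\le l\le M_j).
\]
The numbers $N_j,M_j,k_j,p_j,G_j,Q_{j,l}$ are all powers of $2$. When $j$ is fixed we omit it from the notation. For $a\in\Z^M$ we write $|a|=\sum_l|a_l|$.

\subsection*{The measure}

\begin{stmt}{Lemma 2.1}
There is a continuous probability $\sigma$ on $\T$ with the following property. For each $j$ there are a vector $\beta=(\beta_1,\dots,\beta_M)\in\T^M$ and disjoint sets $Z_1,\dots,Z_M$, each of $\sigma$-measure $1/M$, such that

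\noindent{\rm(a)} $\|a\cdot\beta\|\ge N^{-2}$ for all $a\in\Z^M$ with $0<|a|\le2k$;

\noindent{\rm(b)} $\|t-\beta_i\|\le2N^{-3}$ for $t\in Z_i$;

\noindent{\rm(c)} $\sum_{l=1}^M\|Q_lt-\delta_{il}/p\|\le5/G$ for $t\in Z_i$, where $\delta_{il}$ is the Kronecker symbol.
\end{stmt}

\begin{proof}
For each $j$ we first choose integers $c_j(1),\dots,c_j(M)\in[0,N)$ such that
\begin{equation}\label{code}
\sum_ia_ic_j(i)\not\equiv0\pmod N\qquad\text{whenever }0<|a|\le2k .
\end{equation}
They can be chosen one at a time. At each step there are at most $2k$ choices for the positive coefficient of the new number and at most $(2M+1)^{2k}$ choices for the earlier coefficients. Each resulting congruence has at most $2k$ solutions. So at most $4k^2(2M+1)^{2k}<M^{6k}\le N$ values are forbidden.

Let $i_j\in\{1,\dots,M_j\}$ be uniformly distributed random variables with $i_{j+1}\equiv i_j\pmod{M_j}$. Thus $i_j$ determines all the earlier ones. Put
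\[
x_j=\frac{c_j(i_j)}{N_j^2},\qquad y_j=\frac1{p_jQ_{j,i_j}} .
\]
Let $z_s=x_s+y_j$ if $s=s(j)$ for some $j$, and $z_s=x_s$ otherwise.

For $s=s(j)$, the number $p_jQ_{j,l}$ divides $N_s^3G_j^{M_j+1}$, which divides $N_{s+1}$. Also $y_j\le N_s^{-3}$. Hence, for every $s$,
\[
z_s\in N_{s+1}^{-1}\Z,\qquad 0\le z_s<N_s^{-1},\qquad\sum_{r>s}z_r\le2N_s^{-4}.
\]
Let $\sigma$ be the law of $t=\sum_{s\ge j_0}z_s$. For fixed $j$, let $Z_i$ be the set of values of $t$ on the event $[i_j=i]$. On this event $\sum_{s<j}z_s+x_j$ is constant, and we call its value $\beta_i$.

We have $N\beta_i\equiv c_j(i)/N\pmod1$. So \eqref{code} gives $\|N\,a\cdot\beta\|\ge1/N$ for $0<|a|\le2k$, and (a) follows. Also $0\le t-\beta_i\le N^{-3}+2N^{-4}$ on $Z_i$, which gives (b). By (a) and (b) the sets $Z_i$ are disjoint. Therefore each has measure $1/M$, and $\sigma$ is continuous.

For (c), put $s=s(j)$ and let $i_j=i$. The number $Q_l(\sum_{r<s}z_r+x_s)$ is an integer. Next, $Q_ly_j=G^{l-i}/p$, which is an integer for $l>i$ and equals $1/p$ for $l=i$. Finally $Q_l\sum_{r>s}z_r\le2G^l/N_s\le2G^{l-M-1}$. So the sum in (c) is at most
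\[
\frac1p\sum_{l<i}G^{l-i}+2\sum_{l=1}^MG^{l-M-1}\le\frac1G+\frac4G .\qedhere
\]
\end{proof}

For $\theta\in\{0,\dots,p-1\}^M$ put $n_\theta=\sum_l\theta_lQ_l$. By (c),
\begin{equation}\label{kron}
\|n_\theta t-\theta_i/p\|\le1/k\qquad(t\in Z_i).
\end{equation}
Also by (c), $\sigma$ is Dirichlet along $(p_jQ_{j,1})_j$.

\subsection*{Test functions}
For $0<u\le1/2$ let $\Lambda_u(t)=(1-\|t\|/u)_+$. This function has non-negative Fourier coefficients. Let $\mathcal K_D(t)=\sum_{|n|<D}(1-|n|/D)\chi_n(t)\ge0$ be the Fej\'er kernel.

Fix $j$ and put $\delta=1/(4N^2)$. Call a set $E\subset\{1,\dots,M\}$ \emph{small} if $|E|\le M/k$. For small $E$ define
\[
\phi_E(t)=\sum_{\substack{a\in\Z^M\\ a|_E=0}}\Lambda_\delta(t-a\cdot\beta)\prod_{l=1}^M\Bigl[\Bigl(1-\frac{|a_l|}k\Bigr)_+\Lambda_{1/(2p)}\Bigl(Q_lt-\frac{a_l}p\Bigr)\Bigr].
\]

\begin{stmt}{Lemma 2.2}
For each $t$, at most one term of this sum is non-zero. The function $\phi_E$ is continuous and positive definite, $\phi_E(0)=1$, and $\int(1-\phi_E)\,d\sigma\le4/k$.
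\end{stmt}

\begin{proof}
The integers $a_l$ with $|a_l|<k$ are distinct modulo $p=2k$. So for each $l$, at most one of them satisfies $\|Q_lt-a_l/p\|<1/(2p)$. This proves the first assertion, and shows that $0\le\phi_E\le1=\phi_E(0)$.

Replacing $Q_lt$ by an independent variable $v_l$ gives a continuous function on $\T^{1+M}$. Its Fourier coefficient at $(r,r_1,\dots,r_M)$ is
\[
\widehat{\Lambda_\delta}(r)\prod_{l=1}^M\widehat{\Lambda_{1/(2p)}}(r_l)\prod_{l\notin E}\mathcal K_k(r\beta_l+r_l/p)\ \ge0 .
\]
That function is therefore positive definite. So is $\phi_E$, which is its composition with a homomorphism.

Let $t\in Z_i$ with $i\notin E$. Consider the term in which $a$ is the $i$-th unit vector. By Lemma 2.1(b) and (c),
\[
\phi_E(t)\ge1-\frac1k-\frac8N-\frac{10p}G\ge1-\frac3k .
\]
The sets $Z_i$ with $i\in E$ have total measure at most $1/k$.
\end{proof}

\begin{stmt}{Proposition 2.3}
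There is a sequence $q$ along which $\sigma$ is Dirichlet, such that every probability $\tau$ which is Dirichlet along $q$ satisfies
\begin{equation}\label{test}
\max_{E\ \mathrm{small}}\int(1-\phi_{j,E})\,d\tau\longrightarrow0\qquad(j\to\infty).
\end{equation}
\end{stmt}

\begin{proof}
For a probability $\mu$ put $\Delta_\mu(n)=\int(1-\cos2\pi nt)\,d\mu(t)$. By Lemma 2.2, $\phi_{j,E}=\sum_n\pi_{j,E}(n)\chi_n$ for a probability $\pi_{j,E}$ on $\Z$, and
\[
\sum_n\pi_{j,E}(n)\Delta_\sigma(n)\le4/k_j .
\]
Put $\eta_j=2/\sqrt{k_j}$. By Markov's inequality there is a finite set $F_j\subset\{n:\Delta_\sigma(n)\le\eta_j\}$ with $\pi_{j,E}(F_j)\ge1-2\eta_j$ for all small $E$.

Let $q$ enumerate the numbers $|n|$ with $0\ne n\in\bigcup_jF_j$, together with the numbers $p_jQ_{j,1}$. For each $\eta>0$ only finitely many of them have $\Delta_\sigma>\eta$. So $\sigma$ is Dirichlet along $q$.

Since $\sigma$ is continuous, $\Delta_\sigma(n)>0$ for $n\ne0$. Hence each $n\neq0$ lies in only finitely many $F_j$. If $\tau$ is Dirichlet along $q$, it follows that $\max_{F_j}\Delta_\tau\to0$. Finally,
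\[
\int(1-\phi_{j,E})\,d\tau=\sum_n\pi_{j,E}(n)\Delta_\tau(n)\le4\eta_j+\max_{F_j}\Delta_\tau .\qedhere
\]
\end{proof}

As $\sigma$ is continuous, this $q$ is a rigidity sequence. It is the sequence of Theorem 4.

\section*{\S3 Proof of Theorem 4}

Let $\tau$, $U$ and $f$ be as in the theorem. Given a large $h$, fix the $j$ with
\[
N^3\le h<N^{12},\qquad N=N_j .
\]
We construct a multiplier $\Psi$ such that $\Psi(U)$ nearly fixes $f$ and $\Psi(U)^*$ nearly annihilates $g$.

\subsection*{The multipliers}
Let $\mathcal A=\{a\in\Z^M:0<|a|\le k\}$. By Lemma 2.1(a), the points $a\cdot\beta$ with $a\in\mathcal A$ are $N^{-2}$-separated. Let $\kappa$ be the convolution of $\mathcal K_{N^3}$ with the indicator of $[-N^{-2}/2,N^{-2}/2)$. Then $\kappa\ge0$ is a trigonometric polynomial of degree less than $h$, and
\begin{equation}\label{kappa}
\sum_{a\in\mathcal A}\kappa(t-a\cdot\beta)\le1,\qquad\kappa(t)\ge1-\frac2N\quad\text{if }\|t\|\le\delta .
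\end{equation}
The second bound follows from $\mathcal K_D(t)\le1/(4D\|t\|^2)$.

For small $E$ and $\theta\in\{0,\dots,p-1\}^M$ put
\[
\psi_\theta(t)=\sum_{a\in\mathcal A,\ a|_E=0}e(\theta\cdot a/p)\,\kappa(t-a\cdot\beta),\qquad\Psi_E=\E_\theta\bigl(\chi_{n_\theta}\overline{\psi_\theta}\bigr),
\]
where $\E_\theta$ is the uniform average over $\theta$. By \eqref{kappa}, $|\psi_\theta|\le1$ and $|\Psi_E|\le1$.

\begin{stmt}{Lemma 3.1}
If $E$ is small and $\|t\|>\delta$, then
\[
|1-\Psi_E(t)|\le7(1-\phi_E(t))+4/N .
\]
\end{stmt}

\begin{proof}
Put $\eta=1-\phi_E(t)$. The claim is trivial if $\eta>1/2$, so let $\eta\le1/2$. Let $a$ index the non-zero term of $\phi_E(t)$. Then $a|_E=0$ and $\|t-a\cdot\beta\|<\delta$, so $a\ne0$. Moreover
\[
\tfrac12\le\prod_l(1-|a_l|/k)\le e^{-|a|/k},
\]
so $a\in\mathcal A$. Similarly, $\prod_l(1-2p\|Q_lt-a_l/p\|)\ge1-\eta$ gives
\[
2p\sum_l\|Q_lt-a_l/p\|\le-\log(1-\eta)\le2\eta .
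\]
Thus $\|n_\theta t-\theta\cdot a/p\|\le\eta$ for every $\theta$. By \eqref{kappa}, $|\psi_\theta(t)-e(\theta\cdot a/p)|\le4/N$. Therefore
\[
|1-\chi_{n_\theta}(t)\overline{\psi_\theta(t)}|=|\chi_{n_\theta}(t)-\psi_\theta(t)|\le2\pi\eta+4/N .
\]
Now average over $\theta$.
\end{proof}

It follows that
\begin{equation}\label{fix}
\|f-\Psi_E(U)f\|^2\le14\int(1-\phi_E)\,d\tau+\frac8N+4\,\tau\{t:\|t\|\le\delta\}.
\end{equation}
By \eqref{test}, and since $\tau(\{0\})=0$, the right side tends to $0$ as $j\to\infty$, uniformly in the small set $E$.

\subsection*{The action on a tower vector}
A unit $h$-tower vector has the form $W(U)\xi$. Here $\xi$ is an $h$-base, $W$ has spectrum in $[0,h)$, and $\int|W|^2dt=1$. Define
\[
w_l=\sum_{a\in\mathcal A,\ a_l\ne0}\int\kappa(t-a\cdot\beta)|W(t)|^2dt\qquad(1\le l\le M).
\]
Each $a\in\mathcal A$ has at most $k$ non-zero entries, so \eqref{kappa} gives $\sum_lw_l\le k$. Call $l$ \emph{heavy} for this vector if $w_l>L_jk^2/M$. There are at most $M/(L_jk)$ heavy indices.

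\begin{stmt}{Lemma 3.2}
For all sufficiently large $j$ the following holds. If $W(U)\xi$ is a unit $h$-tower vector and the small set $E$ contains its heavy indices, then
\[
\|\Psi_E(U)^*W(U)\xi\|^2\le13M^{-1/4}.
\]
\end{stmt}

\begin{proof}
Let $\rho$ be the spectral measure of $\xi$. Let $\theta,\theta'$ be independent and uniform, and put $R_{\theta,\theta'}=\overline{\psi_\theta}\,\psi_{\theta'}|W|^2$. Then
\[
\|\Psi_E(U)^*W(U)\xi\|^2=\int|\Psi_E|^2|W|^2d\rho=\E\int\chi_{n_\theta-n_{\theta'}}R_{\theta,\theta'}\,d\rho .
\]
The spectrum of $R_{\theta,\theta'}$ lies in $(-3h,3h)$. Any translate of this range is covered by six blocks of $h$ consecutive integers. So \eqref{base} gives
\begin{equation}\label{six}
\|\Psi_E(U)^*W(U)\xi\|^2\le6\,\E\max_{|r|<3h}|\widehat{R_{\theta,\theta'}}(r)| .
\end{equation}

Fix $r$ and $\theta'$, and regard
\[
\widehat{R_{\theta,\theta'}}(r)=\int\overline{\psi_\theta}\,\psi_{\theta'}\,\chi_{-r}|W|^2dt
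\]
as a function of the independent variables $\theta_1,\dots,\theta_M$. Its modulus is at most $1$. Its mean is $0$, because every $a\in\mathcal A$ has an entry which is non-zero modulo $p$. It does not depend on $\theta_l$ for $l\in E$. For $l\notin E$, changing $\theta_l$ changes it by at most $2w_l$, and by \eqref{M},
\[
\sum_{l\notin E}w_l^2\le\frac{L_jk^3}M\le M^{-7/10}.
\]

We use McDiarmid's inequality \cite{McD}: if a real function $Y$ of independent variables changes by at most $c_l$ when the $l$-th variable is changed, then
\[
\mathbb P(|Y-\E Y|\ge x)\le2\exp\Bigl(-2x^2\Big/\sum_lc_l^2\Bigr).
\]
Applied to the real and imaginary parts with $x=M^{-1/4}$, it gives
\[
\mathbb P\bigl(|\widehat{R_{\theta,\theta'}}(r)|\ge2M^{-1/4}\bigr)\le4\exp(-M^{1/5}/2).
\]
Summing over $r$, we see that the right side of \eqref{six} is at most
\[
12M^{-1/4}+144\,h\exp(-M^{1/5}/2).
\]
By \eqref{M}, $\log h\le12\cdot4^j\le12M^{1/10}$. So the second term is at most $M^{-1/4}$ for large $j$.
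\end{proof}

\subsection*{Completion of the proof}
Let $g=g_1+\dots+g_n$, where $n\le L(h)\le L_j$ and the $g_i$ are non-zero, pairwise orthogonal $h$-tower vectors. Let $E$ be the set of indices which are heavy for some $g_i/\|g_i\|$. Then $|E|\le M/k$, so $E$ is small. By Lemma 3.2, the Cauchy--Schwarz inequality and \eqref{M},
\[
\|\Psi_E(U)^*g\|\le\sqrt{13}\,M^{-1/8}\sum_i\|g_i\|\le\sqrt{13L_j}\,M^{-1/8}\|g\|\le4M^{-3/40}\|g\| .
\]
Therefore
\[
|\langle f,g\rangle|\le\bigl(\|f-\Psi_E(U)f\|+4M^{-3/40}\bigr)\|g\| .
\]
By \eqref{fix}, the factor in brackets is bounded by a number which depends only on $\tau$ and $j$, and which tends to $0$ as $j\to\infty$. \qed

\section*{\S4 IP-rigidity}

For a probability $\mu$ on $\T$ put $|n|_\mu=\|\chi_n-1\|_{L^2(\mu)}$. This is a symmetric, subadditive function of $n\in\Z$. Let $\sigma$ and $q$ be as in \S2.

\begin{stmt}{Lemma 4.1}
Every measurable function of modulus $1$ is the limit in $L^2(\sigma)$ of characters $\chi_n$ with $n\to+\infty$.
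\end{stmt}

\begin{proof}
The partitions $\{Z_{j,i}\}_i$ are nested, their diameters tend to $0$, and $p_j\to\infty$. So \eqref{kron} shows that the characters are dense among functions of modulus $1$. Adding a large term of $q$ to $n$ makes $n$ as large as we wish and changes $\chi_n$ as little as we wish.
\end{proof}

The next lemma is a form of the classical fact that a Euclidean ball is a limit of sums of segments.

\begin{stmt}{Lemma 4.2}
Let $\mathcal G$ be a finite set of vectors of norm at most $\eps$ in a real Hilbert space, and let $\eta>0$. There are vectors $v_1,\dots,v_D$, all of whose subsums have norm at most $2\eps$, such that each $g\in\mathcal G$ lies within $\eta$ of some $\sum_l\omega_lv_l$ with $\omega_l\in\{-1,0,1\}$.
\end{stmt}

\begin{proof}
Let $\gamma_1,\gamma_2,\dots$ be independent standard Gaussian vectors in the span of $\mathcal G$, and put $v_l=\eps\sqrt{\pi/2}\,\gamma_l/D$ for $l\le D$. By the law of large numbers and compactness of the unit sphere, almost surely $\sum_l|\langle v_l,u\rangle|\to\eps$ as $D\to\infty$, uniformly over unit vectors $u$ of the span. This bounds the subsums.

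If $g=c\,\eps u$ with $0\le c\le1$ and $\|u\|=1$, then almost surely
\[
\sum_{l\le cD}\operatorname{sign}\langle v_l,u\rangle\,v_l\longrightarrow g .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 3]
For $r\ge0$ let $R_r$ be the set of terms $n$ of $q$ with $2^{-r}<|n|_\sigma\le2^{1-r}$. These sets are finite, and they partition $q$. For each non-empty $R_r$ we find a finite set $B_r\subset\N$, lying above all the sets chosen earlier, such that

\smallskip
\noindent(1) every subsum of $B_r$ has $|\cdot|_\sigma\le14\cdot2^{-r}$;

\noindent(2) every $n\in R_r$ is the difference of two subsums of $B_r$.
\smallskip

Put $\eps=2^{-r}$ and $\eta=\eps/(11|R_r|)$. For $n\in R_r$ write $\chi_n=e(g_n)$ with $|g_n|\le1/2$. Then $\|g_n\|_{L^2(\sigma)}\le|n|_\sigma/4\le\eps$. Apply Lemma 4.2 to these real functions. By Lemma 4.1 there are distinct, arbitrarily large integers $u_l$ with
\[
\|\chi_{u_l}-e(v_l)\|_{L^2(\sigma)}\le\eta/D\qquad(1\le l\le D).
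\]
The subsums of the $u_l$ have $|\cdot|_\sigma\le4\pi\eps+\eta$. Each $n\in R_r$ can be written as
\[
n=\sum_l\omega_lu_l+c_n,\qquad\text{with }\ |c_n|_\sigma\le2\pi\eta+\eta\le8\eta .
\]

For each $n$ with $c_n\ne0$, choose $c_n'$ with $|c_n'|_\sigma\le\eta$. Take these numbers so large and so far apart that all the $c_n'$ and $c_n'+c_n$ are distinct and exceed the $u_l$. Let $B_r$ consist of the $u_l$, the $c_n'$ and the $c_n'+c_n$. Then (2) holds, and (1) holds because $4\pi\eps+\eta+10\eta|R_r|\le14\eps$.

Let $b$ enumerate $\bigcup_rB_r$. By (1), the continuous measure $\sigma$ is IP-Dirichlet along $b$. So $b$ is an IP-rigidity sequence, by \cite[Proposition 1.2]{AHL}. By (2), $q_n=b(F_n)-b(F_n')$ with $\min(F_n\cup F_n')\to\infty$. Hence $|q_n|_\tau\to0$ for every $\tau$ which is IP-Dirichlet along $b$. The remaining assertions follow from Theorem 1.
\end{proof}

\section*{\S5 Realizations of small complexity}

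In this section $q$ is an arbitrary rigidity sequence. We prove Theorem 2(a) by showing that the generic transformation rigid along $q$ has the required properties.

\subsection*{Concentrating a Dirichlet measure}
The following lemma moves a measure onto few arcs at a bounded cost in rigidity. Its proof combines a pigeonhole argument on entropies with Wyner's soft covering argument \cite{Wy}.

\begin{stmt}{Lemma 5.1}
Let $\tau$ be a probability on $\T$ and let $k,N\ge2$ be integers. There are a set $Y$ of at most $120N^{2/k}$ points, each within $1/N$ of the support of $\tau$, and a probability $\tau'$ carried by the points within $k/N$ of $Y$, such that
\begin{equation}\label{cost}
\int\|nt\|\,d\tau'(t)\le8k\int\|nt\|\,d\tau(t)\qquad\text{for all }n\in\Z .
\end{equation}
\end{stmt}

\begin{proof}
Put $\bar t=\lfloor Nt\rfloor\in\Z/N\Z$. Let $\mu$ be the law of $\bar t$ under $\tau$, and let $\nu_j=\mu^{*j}$. The Shannon entropies satisfy $H(\nu_0)=0$ and $H(\nu_k)\le\log N$. So there is $j<k$ with $H(\nu_{j+1})-H(\nu_j)\le(\log N)/k$.

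Let $z$ and $y$ be independent, with laws $\nu_j$ and $\mu$, and put
\[
I=\log\frac{\nu_j(z)}{\nu_{j+1}(z+y)} .
\]
Then $\E I\le(\log N)/k$ and $\E e^{-I}\le1$, so $\E I^+\le1+(\log N)/k$. With $\Theta=e^2N^{2/k}$, Markov's inequality gives $\mathbb P(I\le\log\Theta)\ge1/2$.

Let $g_y(x)=\nu_j(x-y)$ if this is at most $\Theta\nu_{j+1}(x)$, and $g_y(x)=0$ otherwise. Then $g=\sum_y\mu(y)g_y$ satisfies
\[
g\le\nu_{j+1},\qquad\sum_xg(x)\ge\tfrac12,\qquad\sum_y\mu(y)g_y(x)^2\le\Theta\,\nu_{j+1}(x)^2 .
\]
Take $n=\lceil16\Theta\rceil\le120N^{2/k}$ independent samples $y_1,\dots,y_n$ from $\mu$, and put $\tilde g=\frac1n\sum_ig_{y_i}$. The last inequality gives $\E\sum_x|\tilde g(x)-g(x)|\le\sqrt{\Theta/n}\le1/4$. Fix samples for which this sum is at most $1/4$, and let $\lambda$ be their empirical measure. Since $\tilde g\le\lambda*\nu_j$,
\[
\sum_x\min\bigl(\lambda*\nu_j(x),\,\nu_{j+1}(x)\bigr)\ge\tfrac14 .
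\]

Consequently there is a coupling of $(t_0,\dots,t_j)$, with law $\tau^{j+1}$, and $(y,t_1',\dots,t_j')$, with law $\lambda\times\tau^j$, under which the event
\[
\bar t_0+\dots+\bar t_j=y+\bar t_1'+\dots+\bar t_j'
\]
has probability at least $1/4$. Let $\tau'$ be the law of $\sum t_i-\sum t_i'$ conditioned on this event, and let $Y=\{y_i/N:i\le n\}$. On the event, $\sum t_i-\sum t_i'$ is within $k/N$ of $y/N$. The triangle inequality gives \eqref{cost}, with the constant $4(2j+1)\le8k$.
\end{proof}

We also note that every open arc contains the support of a continuous probability which is Dirichlet along $q$. Indeed, take any continuous probability Dirichlet along $q$, an irrational $\alpha$ in its support, and $r\in\N$ with $r\alpha$ in the arc. Restrict the measure to a small neighbourhood of $\alpha$, normalize, and take the image under $t\mapsto rt$.

\subsection*{The space of realizations}
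Let $P_1,P_2,\dots$ be a refining, generating sequence of finite partitions. The metric
\[
d(S,T)=\sum_r2^{-r}\bigl(m[P_r\circ S\ne P_r\circ T]+m[P_r\circ S^{-1}\ne P_r\circ T^{-1}]\bigr)
\]
is complete and induces the coarse topology. Put $q_0=1$. On the set $\mathcal R(q)$ of transformations rigid along $q$, use the metric
\[
\sup_{n\ge0}d(S^{q_n},T^{q_n}).
\]
It is complete, since powers are continuous in $\MPT$ and a uniform limit of sequences tending to $\mathrm{Id}$ tends to $\mathrm{Id}$.

\begin{stmt}{Proposition 5.2}
The weakly mixing transformations of sub-polynomial complexity form a residual subset of $\mathcal R(q)$.
\end{stmt}

\begin{proof}
Distances between laws are in total variation. Let $\mathcal U_r$ be the set of $T\in\mathcal R(q)$ such that, for some $n$, the law of $(P_r,P_r\circ T^n)$ is at distance less than $1/r$ from the product of its marginals. Let $\mathcal V_r$ be the set of $T\in\mathcal R(q)$ with $C_h(T,P_r,1/r)<h^{1/r}$ for some $h>r$. These sets are open.

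A member of every $\mathcal U_r$ is mixing along some sequence, and so is weakly mixing. A member of every $\mathcal V_r$ has sub-polynomial complexity, since any finite partition is approximated by coarsenings of the $P_r$.

It remains to prove density. Fix $r$, a transformation $T\in\mathcal R(q)$, a partition $P=P_{r'}$ with $r'\ge r$, and $0<\eps<1/(5r)$. It suffices to find, in each of $\mathcal U_r$ and $\mathcal V_r$, a transformation $T'$ with
\begin{equation}\label{near}
m[P\circ T'^{\,n}\ne P\circ T^n]\le6\eps\qquad\text{for all }n\in\{\pm q_0,\pm q_1,\dots\}.
\end{equation}

\smallskip
\noindent{\it Step 1: pieces.} We use many pieces of small mass, each of which may fail to be rigid on its own finite range of times. This device comes from \cite{FT}; compare \cite{BGM}.

Put $k=8r$ and fix an integer $J>1/\eps$. Choose $K_1\ge1$ such that $m[P\circ T^{q_n}\ne P]<\eps$ whenever $q_n>K_1$. For $l=1,\dots,J$ in turn, we make the following choices.

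Concatenate many long, independently sampled $P$-names of $T$. This gives a periodic word, of period $d_l$ say, whose frequencies of blocks of length $2K_l+1$ are within $\eps/2$ of their law under $T$. Regard the word as a function $F_l$ on $\T$ which is constant on each arc $[i/d_l,(i+1)/d_l)$.

There is an open arc $I_l\ni1/d_l$ with the following property. For $\alpha\in I_l$ and $u$ uniform on $\T$, the law of $(F_l(u+n\alpha))_{|n|\le K_l}$ is within $\eps$ of that of $(P\circ T^n)_{|n|\le K_l}$.

Take a continuous probability $\tau_l$, Dirichlet along $q$, with support inside $I_l$. Then choose $K_{l+1}>K_l$ such that
\begin{equation}\label{late}
8k\,d_l\int\|q_nt\|\,d\tau_l(t)<\eps\qquad\text{whenever }q_n>K_{l+1}.
\end{equation}

\smallskip
\noindent{\it Step 2: a model.} Call probabilities $\tau_1',\dots,\tau_J'$ \emph{admissible} if each $\tau_l'$ is carried by $I_l$ and satisfies \eqref{cost} with $\tau=\tau_l$. Given such measures, let $\Omega=\{1,\dots,J\}\times\T^2$. Give it the measure $m'$ under which $l$ is uniform and, given $l$, the pair $(\alpha,u)$ has law $\tau_l'\times\mathrm{Leb}$. Put
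\[
S(l,\alpha,u)=(l,\alpha,u+\alpha),\qquad P'(l,\alpha,u)=F_l(u).
\]
Each $\tau_l'$ is Dirichlet along $q$, so $S$ is rigid along $q$.

Let $q_n>K_1$, and consider the probability that $P'\circ S^{q_n}\ne P'$ on piece $l$. If $q_n\le K_l$, it is at most $2\eps$, by the choice of $I_l$ and $K_1$. If $q_n>K_{l+1}$, it is at most $d_l\int\|q_nt\|\,d\tau_l'<\eps$, by \eqref{cost} and \eqref{late}. At most one piece falls under neither case. So
\[
m'[P'\circ S^{q_n}\ne P']\le3\eps\qquad(q_n>K_1).
\]

The laws of $(P\circ T^n)_{|n|\le K_1}$ and $(P'\circ S^n)_{|n|\le K_1}$ are within $\eps$ of each other. Both spaces are standard and non-atomic. Hence there is an isomorphism of probability spaces $\Phi:X\to\Omega$ such that, off a set of measure $\eps$,
\[
P(T^nx)=P'(S^n\Phi x)\qquad\text{for all }|n|\le K_1 .
\]
In particular $m[P\ne P'\circ\Phi]\le\eps$. Let $T'=\Phi^{-1}S\Phi\in\mathcal R(q)$. The left side of \eqref{near} is at most $2\eps$ if $|n|\le K_1$. Otherwise it is at most $\eps+3\eps+\eps+\eps$. So \eqref{near} holds.

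\smallskip
\noindent{\it Step 3: density of $\mathcal U_r$.} Take $\tau_l'=\tau_l$. These measures are continuous. By Wiener's lemma there is a sequence of $n$ along which $\widehat{\tau_l}(sn)\to0$ for all $l$ and all $s\ne0$. Along it, $u$ and $u+n\alpha$ become independent on each piece.

The law of each $F_l$ is within $\eps$ of that of $P$. So for some $n$ the law of $(P',P'\circ S^n)$ is within $3\eps$ of the product of two copies of the law of $P$. The law of $(P,P\circ T'^{\,n})$ is then within $5\eps$ of this product, and $T'\in\mathcal U_r$.

\smallskip
\noindent{\it Step 4: density of $\mathcal V_r$.} Fix an integer $A\ge4\max_ld_l/\eps$ and let $h\ge kA$ be large. Apply Lemma 5.1 to each $\tau_l$, with $N=h^2$, obtaining $Y_l$ and $\tau_l'$. For large $h$ these measures are admissible. Let $V$ be the set of words
\[
\bigl(F_l(u_0+ny)\bigr)_{0\le n<h},\qquad l\le J,\quad y\in Y_l,\quad u_0\in A^{-1}\Z/\Z .
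\]
Then $|V|\le120JA\,h^{1/(2r)}$, which is less than $h^{1/r}$ for large $h$.

Given $(l,\alpha,u)$, choose $y\in Y_l$ within $k/h^2$ of $\alpha$, and $u_0$ within $1/A$ of $u$. For $0\le n<h$ the points $u+n\alpha$ and $u_0+ny$ are within $2/A$ of each other. So $F_l$ can differ at them only if $u+n\alpha$ is within $2/A$ of a multiple of $1/d_l$. This has probability at most $4d_l/A\le\eps$.

Thus the mean distance from the $P'$-names of $S$ to $V$ is at most $\eps$. For the $P$-names of $T'$ it is at most $2\eps<1/r$. Since $P$ refines $P_r$, we get $T'\in\mathcal V_r$.
\end{proof}

The space $\mathcal R(q)$ is complete and contains $\mathrm{Id}$. So Theorem 2(a) follows from Baire's theorem. \qed

\section*{\S6 Remarks}

\subsection*{Remark 6.1}
Every point of $\T$ is an eigenvalue of some ergodic transformation of rank one. So for the sequence of Theorem 1 there is no $t\ne0$ with $\|q_nt\|\to0$. In particular Theorem 1 contains the existence of a rigidity sequence along which no irrational rotation is rigid, which is due to \cite{FK}.

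For the sequence $b$ of Theorem 3, consider the groups
\[
G_p(b)=\Bigl\{t\in\T:\ \sum_n\|b_nt\|^p<\infty\Bigr\}
\]
studied in \cite{AHL}. It follows from the above that $G_1(b)=\{0\}$. The eigenvalue group $G_2(b)$ is nevertheless uncountable, by \cite[Theorem 2]{AHL}. So there are irrational rotations which are rigid along $b$, although no transformation of local rank one is IP-rigid along $b$.

\subsection*{Remark 6.2}
The generic element of $\MPT$ has rank one. For the sequence of Theorem 1, the space $\mathcal R(q)$ contains no transformation of local rank one at all. By Proposition 5.2, its generic element is still weakly mixing and has sub-polynomial complexity.

\subsection*{Remark 6.3}
We have not obtained an arithmetic description of the rigidity sequences of rank one transformations. We do not know whether Theorem 2(a) has an analogue for IP-rigidity, since Step 1 of its proof does not control sums of terms from different ranges. Nor do we know whether every rigidity sequence has a loosely Bernoulli realization.

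\end{document}
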